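\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\opton}{\mathrm{OPT}_{\mathrm{on}}}
\newcommand{\Pois}{\mathrm{Pois}}
\allowdisplaybreaks

\title{A $5/7$-Approximation for Stationary Bipartite Matching\\ via Conditionally Poisson Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stationary bipartite matching, offline nodes arrive according to Poisson processes and abandon after exponential times, while online nodes, also Poisson, can be matched only at the moment they arrive. The best known polynomial-time approximation of the optimal online policy is $1-1/e+\delta\approx 0.632$, for a small constant $\delta>0$, due to AmaniHamedani, Aouad, Pollner and Saberi.

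We give a polynomial-time algorithm with approximation ratio $5/7\approx 0.714$. The guarantee is proved against the linear program of those authors, and we show that no online policy is guaranteed a $0.736$-fraction of that program's value. The algorithm gives each waiting node a random price and matches each online node to the neighbor of largest positive surplus. Conditionally on the outcomes of these comparisons, the queue lengths are exactly independent and Poisson. This replaces the queues with a fluid system, which we analyze with a separable quadratic potential and without any estimate of the correlation between types.
\end{abstract}

\section{Introduction}

In the classical model of online bipartite matching \cite{KVV90}, one side of the graph is present from the start and stays until it is matched. Many markets do not work this way. Drivers log on and off, patients join and leave waiting lists, and perishable goods are restocked and expire. A planner who keeps such an agent in reserve for a valuable future request may lose the agent altogether. The stationary matching model, introduced in \cite{CILB20,AS22}, captures this tradeoff with Poisson arrivals and exponential patience.

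Two benchmarks have been studied. Against the offline optimum the problem is now settled. Following \cite{CILB20,KSSW22,PW24,AAPS24}, Arnosti, Niazadeh, Nuti and Simon \cite{ANNS26} obtained a competitive ratio of $1/2$, which cannot be improved \cite{KSSW22}. Much less is known about the best \emph{online} policy as a benchmark. Aouad and Sar\i ta\c{c} \cite{AS22} gave a $(1-1/e)$-approximation. AmaniHamedani, Aouad, Pollner and Saberi \cite{AAPS24} tightened the linear programming relaxation and obtained $1-1/e+\delta$ for a small universal constant $\delta>0$. To our knowledge this is still the best guarantee for general instances. On the negative side, Yan and Varma \cite{YV26} showed that estimating the optimal online reward within some constant relative error is NP-hard.

This paper raises the approximation ratio to $5/7$, which is within $3\%$ of the best that any comparison with the relaxation of \cite{AAPS24} can give.

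\paragraph{Problem formulation: Online stationary bipartite matching.}
An instance has finite sets $I$ of offline types and $J$ of online types. Nodes of type $i\in I$ and $j\in J$ arrive according to independent Poisson processes with rates $\lambda_i$ and $\gamma_j$. A node of type $i$ is \emph{available} until it is matched or until its own exponential clock, of rate $\mu_i>0$, rings. An arriving node of type $j$ is either matched at once to an available node, earning $r_{i,j}\ge 0$ if that node has type $i$, or lost. The system starts empty. If $\ALG[0,T]$ is the reward that a policy collects by time $T$, its expected average reward is
\[
\liminf_{T\to\infty}\ \E\big[\ALG[0,T]\big]/T .
\]
We write $\opton$ for the supremum of this quantity over all online policies, with no limit on their running time.

\subsection{Our Results}

Let $\LP$ be the optimal value of the relaxation \eqref{TLP} of \cite{AAPS24}, recalled in Section~\ref{sec:lp}. It satisfies $\LP\ge\opton$. Let $\mu_{\min}=\min_i\mu_i$.

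\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm for online stationary bipartite matching whose expected average reward is at least $\frac57\cdot\opton$. More precisely, for every horizon $T\ge0$,
\[
\E\big[\ALG[0,T]\big]\ \ge\ \frac57\cdot\Big(T-\frac1{\mu_{\min}}\Big)\cdot\LP .
\]
\end{theorem}

The algorithm solves the relaxation once and then stores one real number per offline type. All of its parameters are explicit functions of the LP solution. Our second result limits what this relaxation can certify.

\begin{theorem}\label{thm:gap}
There is an instance with one offline type and one online type for which $\opton<0.736\cdot\LP$.
\end{theorem}

The worst-case value of $\opton/\LP$ therefore lies in $[5/7,\,0.736)$. We do not determine it exactly, and we do not determine the best ratio achievable in polynomial time.

\subsection{Our Techniques}

\paragraph{Conditionally Poisson queues.}
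Because offline types compete for the same online nodes, their queues are correlated. The $(1-1/e)$ analyses of \cite{AS22,AAPS24} compare them with independent queues, in which a node is lost whenever it proposes, even if the proposal is turned down. Recovering a part of this loss is the main difficulty in \cite{AAPS24}.

We make no such comparison. Our algorithm looks at the waiting nodes only by scanning them in a random order and stopping at the first one it finds. The part of a Poisson process that lies beyond its first point is again Poisson. So, given the results of all past scans, the queues are independent Poisson variables whose means $\Lambda_i$ the algorithm can track. The vector $\Lambda$ behaves like a fluid. It flows in at rates $\lambda_i$, evaporates at rates $\mu_i$, and each online node draws an exponentially distributed amount from it.

\paragraph{A separable potential.}
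The levels $\Lambda_i$ are random and may be strongly correlated. We sidestep this by proving a drift inequality at \emph{every} state $\Lambda$. The potential is a sum of concave quadratics, one per offline type, and its partial derivatives are the prices that the algorithm uses.

\paragraph{Key technical component.}
An online node that scans an amount $M_i$ of each type $i$ finds a match with probability $1-\exp(-\sum_iM_i)$. To decouple the drift inequality, we bound this probability from below by a sum of concave ``shares'', one per type. The shares cannot all have the same shape. A type whose nodes mostly abandon in the LP solution needs high priority. A type whose nodes are mostly matched there can accept low priority, because its queue grows when it is passed over. We compute exactly which share a linear price curve needs, and show that the subset constraints of the relaxation leave room for all of these shares at once.

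\subsection{Further related work}

\paragraph{Online stationary matching.}
For a single offline type, Kessel, Shameli, Saberi and Wajc \cite{KSSW22} gave a $0.656$-approximation of the optimal online policy. Approximation schemes for a constant number of offline types appear in \cite{AAS25}. Ranking matches by reward minus a value assigned to the waiting agent is the principle behind the greedy and static priority policies of \cite{ArS25,ANNS26}. Their values are fixed numbers, whereas our prices are random and depend on the fluid level.

\paragraph{Related techniques.}
The subset constraints of the relaxation descend from the Natural LP of Huang and Shu \cite{HS21}, and our Lemma~\ref{lem:subset} is a version of their converse of Jensen's inequality (see also \cite{HSY22}). D\"utting, Feldman and Molina \cite{DFM26} relate finite-horizon Poisson matching to a fluid problem in which the \emph{offline} vertices have exponential sizes. In our fluid system the exponential sizes are on the online side. Prices that rise as a resource is depleted are a standard tool in online allocation \cite{MSVV07}, and bounding an average reward through a Bellman inequality with a parametric value function is standard in approximate dynamic programming \cite{dFVR03}.

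\section{Randomized Prices Applied to the Tightened LP Relaxation}

\subsection{The LP Relaxation}\label{sec:lp}

Let $\rho_i=\lambda_i/\mu_i$. In the following program, $x_{i,j}$ stands for the rate of matches between $i$ and $j$, and $x_{i,a}$ for the abandonment rate of $i$.
\begin{align}
\max\quad & \sum_{i\in I}\sum_{j\in J} r_{i,j}\,x_{i,j} \tag{TLP$_{\mathrm{on}}$}\label{TLP}\\
\text{s.t.}\quad & x_{i,a}+\sum_{j}x_{i,j}=\lambda_i && \forall i\in I, \label{eq:flow}\\
& \sum_{i\in H}x_{i,j}\le\gamma_j\Big(1-\exp\Big(-\sum_{i\in H}\rho_i\Big)\Big) && \forall j\in J,\ H\subseteq I, \label{eq:subset}\\
& x_{i,j}/\gamma_j\le x_{i,a}/\mu_i && \forall i\in I,\ j\in J, \label{eq:online}\\
& x_{i,j},\,x_{i,a}\ge0 && \forall i\in I,\ j\in J. \notag
\end{align}
Constraint \eqref{eq:subset} reflects that the number of nodes of types in $H$ whose clocks have not rung is Poisson. Constraint \eqref{eq:online} reflects that $x_{i,a}/\mu_i$ is the mean queue length of type $i$, which is what an arriving online node sees on average.

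\begin{fact}[{\cite[Claims 2.1 and 2.2]{AAPS24}}]\label{fact:lp}
The program \eqref{TLP} can be solved in polynomial time, and its optimal value $\LP$ is at least $\opton$.
\end{fact}

Since the program contains exponentials, we assume exact real arithmetic throughout. Our analysis applies to any feasible solution, with its objective value in place of $\LP$.

\paragraph{Notation.}
Fix an optimal solution. Delete from $I$ every type with $\sum_jr_{i,j}x_{i,j}=0$; the algorithm will ignore such nodes. Let $N_j=\{i\in I:x_{i,j}>0\}$, and for $i\in I$ put
\[
x_i=\sum_jx_{i,j},\qquad \bar r_i=\frac1{x_i}\sum_jr_{i,j}x_{i,j},\qquad
y_{i,j}=\frac{x_{i,j}}{\gamma_j},\qquad q_i=\frac{x_{i,a}}{\mu_i},\qquad g_i=\frac{x_i}{x_{i,a}} .
\]
By \eqref{eq:online}, $y_{i,j}\le q_i$, so $q_i$, $g_i$ and $\bar r_i$ are all positive and finite. We call $g_i$ the \emph{load} of type $i$ and write $R_i=1+g_i$. Using \eqref{eq:flow},
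\begin{equation}\label{eq:ids}
\rho_i=R_i\,q_i,\qquad x_i=\mu_i\,q_i\,g_i,\qquad \LP=\sum_i\bar r_i\,x_i .
\end{equation}
We write $(u)_+=\max\{u,0\}$.

\subsection{Algorithm with Randomized Prices}

The algorithm is given, for each $i$, a continuous and strictly decreasing \emph{price curve} $\pi_i:[0,R_i]\to\mathbb R$. We choose these curves in Section~\ref{sec:prices}. The algorithm maintains a level $\Lambda_i\in[0,\rho_i]$ for each type and uses the prices
\[
P_i(z)=\bar r_i\,\pi_i(z/q_i),\qquad z\in[0,\rho_i].
\]
For an online type $j$, a type $i\in N_j$ and a threshold $\beta\ge0$, let
\[
M_{i,j}(\beta)=\text{the length of }\{z\in[0,\Lambda_i]:\ r_{i,j}-P_i(z)>\beta\},
\qquad M_j(\beta)=\sum_{i\in N_j}M_{i,j}(\beta).
\]
These quantities depend on the current levels. Since $P_i$ is decreasing, the set in this definition is an interval at the top of $[0,\Lambda_i]$.

\begin{algorithm}[H]
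\caption{Randomized Prices}\label{alg:main}
\begin{algorithmic}[1]
\State Solve \eqref{TLP} and set $\Lambda_i\gets0$ for all $i\in I$
\State Between online arrivals, let each level follow $\frac{d}{dt}\Lambda_i=\lambda_i-\mu_i\Lambda_i$
\ForAll{arrivals of an online node, of type $j$ say,}
  \State Give each available node of each type $i\in N_j$ a fresh uniform label $z\in[0,\Lambda_i]$
  \State Define the \emph{surplus} of that node to be $r_{i,j}-P_i(z)$
  \State $S^*\gets$ the maximum of $0$ and all the surpluses
  \State If $S^*>0$, match the online node to the node with surplus $S^*$
  \State $\Lambda_i\gets\Lambda_i-M_{i,j}(S^*)$ for all $i\in N_j$ \label{line:cut}
\EndFor
\end{algorithmic}
\end{algorithm}

Line~\ref{line:cut} removes the labels that would have beaten the winner, which are now known to be unoccupied. The levels do not react to individual offline arrivals or abandonments.

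\subsection{Analysis via Conditionally Poisson Queues}

The \emph{record} consists of the times and types of the online arrivals so far, together with the value $S^*$ and the matched offline type (if any) for each completed arrival. The levels at any time are determined by the record.

\begin{lemma}\label{lem:poisson}
Just before and just after each online arrival is processed, conditionally on the record, the numbers of available nodes of the types $i\in I$ are independent with laws $\Pois(\Lambda_i)$.
\end{lemma}

\begin{proof}
The statement holds at time $0$, and we proceed by induction. Suppose it holds just after some arrival. The type of the next online node and the time $d$ until it comes are independent of the queues, of the offline arrivals and of the clocks. Given $d$, each waiting node of type $i$ survives independently with probability $e^{-\mu_id}$, and the number of surviving newcomers is an independent $\Pois(\rho_i(1-e^{-\mu_id}))$ variable. The queues are thus independent and Poisson, with means $\Lambda_ie^{-\mu_id}+\rho_i(1-e^{-\mu_id})$. These are the new levels.

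Now let the online node have type $j$. The labels form a Poisson process of unit intensity on the disjoint union $\Omega$ of the intervals $[0,\Lambda_i]$, $i\in N_j$. Write $S(i,z)=r_{i,j}-P_i(z)$. The level sets of $S$ have measure zero, so there are almost surely no ties. Given $S^*=0$, the labels form a Poisson process on $\{S\le0\}$. By the Mecke formula \cite[Thm.~4.1]{LP17}, the winning label has density
\begin{equation}\label{eq:density}
b(i,z)=\mathbf 1[S(i,z)>0]\cdot\exp\big(-M_j(S(i,z))\big)
\end{equation}
on $\Omega$, and, given the winning label, the other labels form a Poisson process on $\{S<S^*\}$. In both cases the remaining nodes of the types $i\in N_j$ have independent Poisson counts with means $\Lambda_i-M_{i,j}(S^*)$. The other types are unaffected.
\end{proof}

Define the potential $V(\Lambda)=\sum_i\int_0^{\Lambda_i}P_i(z)\,dz$.

\begin{lemma}\label{lem:gain}
Conditionally on the record, when an online node of type $j$ arrives, its expected reward plus the expected change in $V$ equals $\int_0^\infty\big(1-e^{-M_j(\beta)}\big)\,d\beta$.
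\end{lemma}

\begin{proof}
We use the notation of the previous proof. The expected reward is $\int_\Omega r_{i,j}\,b(i,z)$. Line~\ref{line:cut} removes the point $(i,z)$ exactly when $S(i,z)>S^*$. Up to a null event, this happens when $S(i,z)>0$ and no label has a larger surplus, which has probability $b(i,z)$ as well. So the expected change in $V$ is $-\int_\Omega P_i(z)\,b(i,z)$. The sum of the two is $\int_\Omega S\,b=\E[S^*]$. Finally, $\Pr[S^*>\beta]=1-e^{-M_j(\beta)}$ for $\beta\ge0$.
\end{proof}

The next proposition reduces the analysis to two deterministic conditions. The first concerns a single offline type and the second a single online type.

\begin{prop}\label{prop:cert}
Let $\alpha>0$. Suppose that for each $i\in I$ there is a continuous function $f_i:[0,\infty)\to[0,\infty)$, with integral $\varphi_i(z)=\int_0^zf_i(u)\,du$, such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
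\item\label{C1} for all $i\in I$ and $z\in[0,R_i]$,
\[
\frac{(R_i-z)\,\pi_i(z)}{g_i}+\int_0^zf_i(u)\big(1-\pi_i(z-u)\big)\,du\ \ge\ \alpha;
\]
\item\label{C2} for all $j\in J$ and all nonnegative $(M_i)_{i\in N_j}$,
\[
\sum_{i\in N_j}y_{i,j}\,\varphi_i(M_i/q_i)\ \le\ 1-\exp\Big(-\sum_{i\in N_j}M_i\Big).
\]
\end{enumerate}
Then Algorithm~\ref{alg:main} satisfies $\E\big[\ALG[0,T]\big]\ge\alpha\,T\cdot\LP-\sum_i\bar r_i\,\rho_i\,(\pi_i(0))_+$ for every $T\ge0$.
\end{prop}

\begin{proof}
Online arrivals are Poisson and independent of the past, so Lemma~\ref{lem:gain} gives
\[
\E\big[\ALG[0,T]\big]+\E\big[V(\Lambda(T))\big]=\int_0^T\E\big[G(\Lambda(t))\big]\,dt,
\]
where
\[
G(\Lambda)=\sum_iP_i(\Lambda_i)\,(\lambda_i-\mu_i\Lambda_i)+\sum_j\gamma_j\int_0^\infty\big(1-e^{-M_j(\beta)}\big)\,d\beta .
\]
Since $V\le\sum_i\bar r_i\rho_i(\pi_i(0))_+$, it is enough to show that $G(\Lambda)\ge\alpha\cdot\LP$ for every $\Lambda\in\prod_i[0,\rho_i]$.

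Fix $\Lambda$ and let $z_i=\Lambda_i/q_i\in[0,R_i]$. The set of $u\in[0,z_i]$ with $r_{i,j}-\bar r_i\pi_i(z_i-u)>\beta$ is an initial interval, of length $M_{i,j}(\beta)/q_i$. Hence
\[
\varphi_i\big(M_{i,j}(\beta)/q_i\big)=\int_0^{z_i}f_i(u)\cdot\mathbf 1\big[r_{i,j}-\bar r_i\pi_i(z_i-u)>\beta\big]\,du .
\]
Applying \ref{C2} for each $\beta$ and integrating,
\[
\gamma_j\int_0^\infty\big(1-e^{-M_j(\beta)}\big)\,d\beta\ \ge\ \sum_{i\in N_j}x_{i,j}\int_0^{z_i}f_i(u)\,\big(r_{i,j}-\bar r_i\pi_i(z_i-u)\big)_+\,du .
\]
Because $f_i\ge0$, we may drop the positive part. Summing over $j$ and using the definition of $\bar r_i$, we find that the second term of $G$ is at least
\[
\sum_i\bar r_ix_i\int_0^{z_i}f_i(u)\big(1-\pi_i(z_i-u)\big)\,du .
\]
By \eqref{eq:ids}, the first term of $G$ equals $\sum_i\bar r_ix_i\,(R_i-z_i)\pi_i(z_i)/g_i$. Condition \ref{C1} now gives $G(\Lambda)\ge\alpha\sum_i\bar r_ix_i=\alpha\cdot\LP$.
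\end{proof}

\section{Improved Approximation Ratio}

From now on $\alpha=5/7$. In Section~\ref{sec:prices} we choose linear price curves and solve for shares $\varphi_i$ that satisfy \ref{C1}. In Section~\ref{sec:conj} we bound the conjugates of all these shares by rescalings of a single function. In Section~\ref{sec:contention} we use that bound to verify \ref{C2}.

\subsection{Linear Prices and Their Shares}\label{sec:prices}

The price curve of a type depends only on its load. We fix a load $g>0$ and omit the index $i$. Define
\[
\ell(R)=\max\Big\{1,\ \frac{16+3R}{20}\Big\},\qquad R=1+g,\qquad L=\ell(R),\qquad n=R-\alpha g=\frac{5+2R}{7}.
\]
For intuition, $nq$ is the mean queue length of a type that is matched at an $\alpha$-fraction of its LP rate, and $1/L$ will be the initial slope of its share. Note that $n/L>\alpha$, because $n=(20+8R)/28$ exceeds both $5/7$ and $(16+3R)/28$. The price curve is
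\begin{equation}\label{eq:price}
\pi(z)=v-wz,\qquad v=\frac{\alpha g}{R},\qquad w=\frac{g\,(n/L-\alpha)}{R^2}>0 .
\end{equation}
The share is $\varphi(z)=\int_0^zf$, where
\begin{equation}\label{eq:share}
f=(\tilde f)_+,\qquad \tilde f(u)=\Big(\frac1L+\frac2g\Big)e^{-gu/K}-\frac2g,\qquad K=\frac{nR}{n/L-\alpha}.
\end{equation}
Thus $\tilde f(0)=1/L$ and $\tilde f'=-(2+g\tilde f)/K<0$.

\begin{lemma}\label{lem:C1}
The functions \eqref{eq:price} and \eqref{eq:share} satisfy \ref{C1}.
\end{lemma}

\begin{proof}
We have $1-v=n/R>0$, and direct substitution gives
\[
vR=\alpha g,\qquad wR+v=\frac{g(1-v)}{L},\qquad Kw=g(1-v).
\]
Let
\[
B(z)=\frac{(R-z)(v-wz)}{g}+\int_0^z\tilde f(u)\,\big(1-v+w(z-u)\big)\,du .
\]
Then
\[
B'(z)=\frac{2wz-wR-v}{g}+(1-v)\tilde f(z)+w\int_0^z\tilde f,
\qquad
B''(z)=\frac wg\big(2+g\tilde f(z)\big)+(1-v)\tilde f'(z).
\]
The three identities give, in order, $B(0)=\alpha$, $B'(0)=0$ and $B''\equiv0$. So $B\equiv\alpha$. The factor $1-v+w(z-u)$ is positive for $u\le z$, so replacing $\tilde f$ with $f\ge\tilde f$ can only increase the integral.
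\end{proof}

\subsection{A Common Bound on the Shares}\label{sec:conj}

Define the nonincreasing function
\[
\psi(\xi)=0.878\,(1-\xi)_+^2+0.052\,(1-3\xi)_+^2,\qquad \xi\ge0 .
\]

\begin{lemma}\label{lem:conj}
For every load $g>0$ and all $z,s\ge0$, we have $\varphi(z)-sz\le\psi(sL)$.
\end{lemma}

\begin{proof}
Let $\xi=sL$ and $c=g/L$. If $\xi\ge1$, then $f\le s$ and there is nothing to prove. Otherwise, substituting first $t=\tilde f(u)$ and then $t=(\xi+(1-\xi)\theta)/L$,
\[
\varphi(z)-sz\ \le\ \int_0^\infty(\tilde f(u)-s)_+\,du\ =\ K\int_s^{1/L}\frac{t-s}{2+gt}\,dt\ =\ (1-\xi)^2\,h(\xi),
\]
where
\[
h(\xi)=\frac{K}{L^2}\int_0^1\frac{\theta\,d\theta}{2+c\,\xi+c\,(1-\xi)\,\theta}.
\]
The denominator is positive, affine and nondecreasing in $\xi$. Hence $h$ is convex and nonincreasing on $[0,1]$. Claim~\ref{clm:h} below bounds $h$ at two points, and these bounds yield
\[
h(\xi)\le0.878+0.052\,(1-4\xi)_+ .
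\]
The lemma follows, because $(1-4\xi)(1-\xi)^2=(1-3\xi)^2-4\xi^3$.
\end{proof}

\begin{claim}\label{clm:h}
For every load $g>0$, we have $h(0)\le0.93$ and $h(1/4)\le0.878$.
\end{claim}

The claim reduces to the positivity of two explicit cubics. Its proof is in Appendix~\ref{app:h}.

\subsection{Fitting the Shares Together}\label{sec:contention}

Fix an online type $j$. For $i\in N_j$, abbreviate $y_i=y_{i,j}$ and let $\kappa_i=\rho_i/y_i$. Note that $\kappa_i\ge1$, since $y_i\le q_i\le\rho_i$. All sums in this subsection are over $i\in N_j$. Let
\[
D(s)=1-s+s\ln s=\max_{u\ge0}\big(1-e^{-u}-su\big)=\int_0^1(1-s/\theta)_+\,d\theta,\qquad 0<s\le1,
\]
and $D(0)=1$. The following lemma is the only place where we use the subset constraints \eqref{eq:subset}.

\begin{lemma}\label{lem:subset}
For every $\tau>0$, we have $\sum_iy_i\,(1-\tau\kappa_i)_+^2\le\int_0^1(1-\tau/\theta)_+^2\,d\theta$.
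\end{lemma}

\begin{proof}
Both sides vanish if $\tau\ge1$, so assume $\tau<1$. For $t\in(0,1]$, apply \eqref{eq:subset} to $H=\{i\in N_j:y_i>t\rho_i\}$. With $u=\sum_{i\in H}\rho_i$, this gives
\[
\sum_iy_i\,(1-t\kappa_i)_+\ \le\ 1-e^{-u}-tu\ \le\ D(t)=\int_0^1(1-t/\theta)_+\,d\theta .
\]
Multiply by $2\tau^2t^{-3}$ and integrate over $t\in[\tau,1]$. The lemma follows from the identity
\[
2\tau^2\int_\tau^1(1-t\kappa)_+\,t^{-3}\,dt=(1-\tau\kappa)_+^2\qquad(\kappa\ge1),
\]
used with $\kappa=\kappa_i$ on the left and with $\kappa=1/\theta$ on the right.
\end{proof}

For $\sigma\ge0$, define
\[
W(\sigma)=\int_0^1\Big(1-\sigma\Big(0.8+\frac{0.15}{\theta}\Big)\Big)_+^2\,d\theta,
\qquad U(s)=0.878\,W(s)+0.052\,W(3s).
\]
Both functions are convex. We need one numerical comparison, which is proved in Appendix~\ref{app:table}.

\begin{claim}\label{clm:table}
$U(s)\le D(s)$ for all $s\in[0,0.7]$, and $U(0.7)\le0.0441$.
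\end{claim}

\begin{lemma}\label{lem:budget}
For every $s\in(0,1]$, we have $F(s):=\sum_iy_i\,\psi\big(s\,\ell(\kappa_i)\big)\le D(s)$.
\end{lemma}

\begin{proof}
We first show that, for every $\sigma>0$,
\begin{equation}\label{eq:W}
\sum_iy_i\,\big(1-\sigma\,\ell(\kappa_i)\big)_+^2\le W(\sigma).
\end{equation}
If $\sigma\ge20/19$, the left side vanishes because $\ell\ge1$. Otherwise, let $\tau=0.15\sigma/(1-0.8\sigma)$. Since $\ell(\kappa)\ge0.8+0.15\kappa$, we have $1-\sigma\ell(\kappa_i)\le(1-0.8\sigma)(1-\tau\kappa_i)$, and Lemma~\ref{lem:subset} gives \eqref{eq:W}.

Applying \eqref{eq:W} with $\sigma=s$ and $\sigma=3s$ shows that $F\le U$. By Claim~\ref{clm:table}, this settles the range $s\le0.7$.

Now let $0.7\le s<1$. The second term of $\psi$ vanishes at the arguments $s\,\ell(\kappa_i)\ge0.7$. For every $L\ge1$, the ratio $(1-sL)/(1-s)=1-(L-1)s/(1-s)$ is nonincreasing in $s$. Therefore
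\[
F(s)\ \le\ \Big(\frac{1-s}{0.3}\Big)^2F(0.7)\ \le\ 0.49\,(1-s)^2\ \le\ D(s).
\]
The last step holds because $D(1)=D'(1)=0$ and $D''\ge1$ on $(0,1]$. Finally, $F(1)=0=D(1)$.
\end{proof}

\begin{lemma}\label{lem:C2}
The shares \eqref{eq:share} satisfy \ref{C2}.
\end{lemma}

\begin{proof}
Let $M=\sum_iM_i$ and $s=e^{-M}$. Apply Lemma~\ref{lem:conj} to type $i$, with $z=M_i/q_i$ and slope $sq_i/y_i$, and multiply by $y_i$. This gives
\[
y_i\,\varphi_i(M_i/q_i)-sM_i\ \le\ y_i\,\psi\Big(s\cdot\frac{q_i}{y_i}\,\ell(R_i)\Big).
\]
Since $q_i\ge y_i$ and $q_iR_i=\rho_i$,
\[
\frac{q_i}{y_i}\,\ell(R_i)=\max\Big\{\frac{q_i}{y_i},\ \frac{16\,q_i/y_i+3\kappa_i}{20}\Big\}\ \ge\ \ell(\kappa_i).
\]
As $\psi$ is nonincreasing, summing over $i$ and using Lemma~\ref{lem:budget} yields
\[
\sum_iy_i\,\varphi_i(M_i/q_i)\ \le\ sM+F(s)\ \le\ sM+D(s)\ =\ 1-e^{-M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
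Run Algorithm~\ref{alg:main} with the price curves \eqref{eq:price}. By Lemmas~\ref{lem:C1} and~\ref{lem:C2}, Proposition~\ref{prop:cert} applies with $\alpha=5/7$. By \eqref{eq:ids}, its additive term is
\[
\sum_i\bar r_i\,\rho_i\cdot\frac{\alpha g_i}{R_i}=\alpha\sum_i\frac{\bar r_ix_i}{\mu_i}\le\frac{\alpha\cdot\LP}{\mu_{\min}} .
\]
This proves the finite-horizon bound. Dividing by $T$, letting $T\to\infty$ and using Fact~\ref{fact:lp} gives the approximation ratio.

As for the running time, the LP is solved once. The prices are linear, so each $M_{i,j}(S^*)$ has a closed form. Only the largest label of each type matters, and it can be sampled directly from the queue length. Each online arrival is therefore processed with $O(|I|)$ operations.
\end{proof}

\section{Limits of the LP Relaxation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take one offline type with $\lambda=12/5$ and $\mu=1$, one online type with $\gamma=41/25$, and reward $1$. Let the abandonment variable be $10/11$ and the match variable be $10\gamma/11$. Then \eqref{eq:flow} and \eqref{eq:online} hold with equality, and \eqref{eq:subset} holds because $e^{2.4}>11$. Hence $\LP\ge10\gamma/11$.

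Under any online policy, a queue of length $k\ge1$ grows at rate $\lambda$ and shrinks at rate at most $k+\gamma$. It therefore stochastically dominates the queue of the greedy policy, which is the birth-death chain with exactly these rates. So the long-run abandonment rate of any policy is at least that of greedy, and by flow balance greedy is optimal. The stationary probability that its queue is empty is $1/Z$, where
\[
Z=\sum_{k\ge0}\ \prod_{m=1}^k\frac{2.4}{m+1.64}.
\]
The terms with $k=0,\dots,8$ are at most
\[
1,\quad 0.9091,\quad 0.5995,\quad 0.3101,\quad 0.1320,\quad 0.0477,\quad 0.0150,\quad 0.0042,\quad 0.0011 .
\]
Each later term is less than a quarter of the previous one, so $Z<3.02$. We conclude that
\[
\frac{\opton}{\LP}\ \le\ \frac{\gamma\,(1-1/Z)}{10\gamma/11}\ <\ \frac{11}{10}\Big(1-\frac1{3.02}\Big)\ <\ 0.736 .\qedhere
\]
\end{proof}

\section{Conclusion}

By inspecting the queues only through random scans, a policy can keep them conditionally Poisson, and can then be analyzed one offline type at a time. This gives a $5/7$-approximation of the optimal online policy and confines the worst-case value of $\opton/\LP$ to $[5/7,\,0.736)$.

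Two questions remain open. The first is the exact value of this ratio. We expect that instances with one type on each side are the worst, which numerically would make it about $0.7355$, but we have not proved this. The second is the best ratio achievable in polynomial time. By Theorem~\ref{thm:gap}, a guarantee of $0.736$ or more would need a stronger upper bound on $\opton$ than \eqref{TLP}.

\appendix

\section{Deferred Proofs of Section 3}

\subsection{Proof of Claim~\ref{clm:h}}\label{app:h}

For $t\ge0$ we have $\ln(1+t)\ge(6t+3t^2)/(6+6t+t^2)$. Indeed, the difference of the two sides vanishes at $0$ and has derivative $t^4/\big((1+t)(6+6t+t^2)^2\big)$. For $a,b>0$ and $t=b/a$, it follows that
\[
\int_0^1\frac{\theta\,d\theta}{a+b\theta}=\frac{t-\ln(1+t)}{a\,t^2}\le\frac{3a+b}{6a^2+6ab+b^2}.
\]
Write $C=K/L^2$. Taking $(a,b)=(2,c)$ and $(a,b)=(2+c/4,\,3c/4)$ gives
\begin{equation}\label{eq:hbounds}
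h(0)\le C\cdot\frac{6+c}{24+12c+c^2},\qquad h(1/4)\le C\cdot\frac{32+8c}{128+80c+11c^2}.
\end{equation}

\paragraph{Case 1: $g\le1/3$.}
Here $L=1$, $c=g$ and $n-\alpha=2R/7$, so $C=7/2+g$. Therefore
\[
h(1/4)\le h(0)\le\frac{21+9.5g+g^2}{24+12g+g^2}\le\frac78 ,
\]
where the last inequality is equivalent to $g^2\le8g$.

\paragraph{Case 2: $g>1/3$.}
Here $L=(19+3g)/20$, so $1/L=(20-3c)/19$. Consequently
\[
\frac RL=\frac{20+16c}{19},\qquad \frac nL=\frac{140+17c}{133},\qquad
C=\frac{(R/L)(n/L)}{n/L-\alpha}=\frac{2800+2580c+272c^2}{19\,(45+17c)} .
\]
After clearing denominators in \eqref{eq:hbounds}, it suffices to show that the following two cubics are nonnegative for $c\ge0$:
\begin{align*}
p_1(c)&=0.93\cdot19\,(45+17c)(24+12c+c^2)-(2800+2580c+272c^2)(6+c)\\
&=2283.6-1528.84\,c+187.83\,c^2+28.39\,c^3,\\[2pt]
p_2(c)&=0.878\cdot19\,(45+17c)(128+80c+11c^2)-(2800+2580c+272c^2)(32+8c)\\
&=6488.32-8604.768\,c+1601.11\,c^2+943.534\,c^3 .
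\end{align*}
We use $c^3\ge2c_0c^2-c_0^2c$, with $c_0=5/2$ for $p_1$ and $c_0=5/4$ for $p_2$. This gives
\[
p_1(c)\ge2283-1707c+329c^2,\qquad p_2(c)\ge6488-10080c+3959c^2 .
\]
Both quadratics have negative discriminant, since $1707^2=2913849<3004428=4\cdot2283\cdot329$ and $10080^2=101606400<102743968=4\cdot6488\cdot3959$. \hfill$\square$

\subsection{Proof of Claim~\ref{clm:table}}\label{app:table}

We have $W(0)=1$, and $W(\sigma)=0$ for $\sigma\ge20/19$. For $0<\sigma<20/19$, direct integration gives
\[
W(\sigma)=a^2-b^2+2ab\ln(b/a),\qquad a=1-0.8\sigma,\quad b=0.15\sigma .
\]
Consider the points $s_0<\dots<s_{10}$ in Table~\ref{tab:check}. On each interval $[s_k,s_{k+1}]$, the convex function $U$ lies below its chord. The function $D$ lies at most $\varepsilon_k$ below its own chord, where
\[
\varepsilon_0=\frac{s_1}{e},\qquad \varepsilon_k=\frac{(s_{k+1}-s_k)^2}{8s_k}\quad(k\ge1).
\]
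For $k\ge1$ this follows from $D''(s)=1/s\le1/s_k$. For $k=0$, the gap at $s$ is exactly $s\ln(s_1/s)$, which is at most $s_1/e$. Hence $U\le D$ on $[s_k,s_{k+1}]$ whenever $D-U\ge\varepsilon_k$ at both endpoints. The table confirms this for every $k$: each entry of the last column is at most the entry of the $D-U$ column in the same row and in the next row. The last row also gives $U(0.7)\le0.0441$. \hfill$\square$

\begin{table}[ht]
\centering
\begin{tabular}{rccccccc}
\toprule
$k$ & $s_k$ & $W(s_k)$ & $W(3s_k)$ & $U(s_k)\le$ & $D(s_k)\ge$ & $D-U\ge$ & $\varepsilon_k\le$\\
\midrule
0 & 0    & 1       & 1       & 0.9300 & 1      & 0.0700 & 0.0184\\
1 & 0.05 & 0.85167 & 0.62870 & 0.7805 & 0.8002 & 0.0197 & 0.0063\\
2 & 0.10 & 0.73256 & 0.38223 & 0.6631 & 0.6697 & 0.0066 & 0.0020\\
3 & 0.14 & 0.64845 & 0.23989 & 0.5819 & 0.5847 & 0.0028 & 0.0015\\
4 & 0.18 & 0.57224 & 0.13685 & 0.5096 & 0.5113 & 0.0017 & 0.0012\\
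5 & 0.22 & 0.50290 & 0.06702 & 0.4451 & 0.4468 & 0.0017 & 0.0015\\
6 & 0.27 & 0.42485 & 0.01816 & 0.3740 & 0.3764 & 0.0024 & 0.0023\\
7 & 0.34 & 0.32998 & 0.00006 & 0.2898 & 0.2932 & 0.0034 & 0.0030\\
8 & 0.43 & 0.22989 & 0       & 0.2019 & 0.2070 & 0.0051 & 0.0042\\
9 & 0.55 & 0.12983 & 0       & 0.1140 & 0.1211 & 0.0071 & 0.0052\\
10& 0.70 & 0.05018 & 0       & 0.0441 & 0.0503 & 0.0062 & \\
\bottomrule
\end{tabular}
\caption{Values used in Claim~\ref{clm:table}. The two $W$ columns are accurate to $10^{-5}$. The last four columns are rounded in the direction shown.}
\label{tab:check}
\end{table}

\begin{thebibliography}{MSVV07}

\bibitem[AAPS24]{AAPS24}
A.~AmaniHamedani, A.~Aouad, T.~Pollner, and A.~Saberi.
Improved approximations for stationary bipartite matching: Beyond probabilistic independence.
arXiv:2411.08218, 2024.

\bibitem[AAS25]{AAS25}
A.~AmaniHamedani, A.~Aouad, and A.~Saberi.
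Adaptive approximation schemes for matching queues.
arXiv:2501.08775, 2025.

\bibitem[ANNS26]{ANNS26}
N.~Arnosti, R.~Niazadeh, P.~Nuti, and F.~Simon.
Dynamic matching with abandonment: Optimal guarantees via static priority policies.
arXiv:2610.12991, 2026.

\bibitem[AS22]{AS22}
A.~Aouad and \"O.~Sar\i ta\c{c}.
Dynamic stochastic matching under limited time.
\emph{Operations Research}, 70(4):2349--2383, 2022.

\bibitem[AS25]{ArS25}
N.~Arnosti and F.~Simon.
Greedy dynamic matching.
Preprint, 2025.

\bibitem[CILB$^+$20]{CILB20}
N.~Collina, N.~Immorlica, K.~Leyton-Brown, B.~Lucier, and N.~Newman.
Dynamic weighted matching with heterogeneous arrival and departure rates.
In \emph{WINE}, pages 17--30, 2020.

\bibitem[DFM26]{DFM26}
P.~D\"utting, M.~Feldman, and M.~Molina.
Optimal online stochastic matching.
arXiv:2610.19866, 2026.

\bibitem[dFVR03]{dFVR03}
D.~P. de~Farias and B.~Van~Roy.
The linear programming approach to approximate dynamic programming.
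\emph{Operations Research}, 51(6):850--865, 2003.

\bibitem[HS21]{HS21}
Z.~Huang and X.~Shu.
Online stochastic matching, Poisson arrivals, and the natural linear program.
In \emph{STOC}, pages 682--693, 2021.

\bibitem[HSY22]{HSY22}
Z.~Huang, X.~Shu, and S.~Yan.
The power of multiple choices in online stochastic matching.
In \emph{STOC}, pages 91--103, 2022.

\bibitem[KSSW22]{KSSW22}
K.~Kessel, A.~Shameli, A.~Saberi, and D.~Wajc.
The stationary prophet inequality problem.
In \emph{EC}, pages 243--244, 2022.

\bibitem[KVV90]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, pages 352--358, 1990.

\bibitem[LP17]{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[MSVV07]{MSVV07}
A.~Mehta, A.~Saberi, U.~Vazirani, and V.~Vazirani.
AdWords and generalized online matching.
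\emph{Journal of the ACM}, 54(5):22, 2007.

\bibitem[PW24]{PW24}
N.~Patel and D.~Wajc.
Combinatorial stationary prophet inequalities.
In \emph{SODA}, pages 4605--4630, 2024.

\bibitem[YV26]{YV26}
C.~Yan and S.~M. Varma.
Impatience makes matching NP-hard.
arXiv:2611.20234, 2026.

\end{thebibliography}

\end{document}
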